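\documentclass[11pt,a4paper,notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\nt}{{\bowtie}}
\newcommand{\cross}{\operatorname{cross}}

\title{Loop graph expansion formulae via $2\times 2$ determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2020 Wilson expressed the cluster variable of a tagged arc as a sum over the good matchings of a loop graph. We give a short proof of this formula, valid on every surface, by linear algebra in dimension two. A cluster variable is a determinant, a notch applies the operator $N-I$ for the monodromy $N$ around the puncture, and the matchings which are not good are those cancelled by the term $-I$.
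\end{abstract}

\tableofcontents

\section{Introduction}

The cluster variables of a surface cluster algebra are indexed by tagged arcs \cite{FST,FT}. Musiker, Schiffler and Williams computed their Laurent expansions with principal coefficients, using perfect matchings of snake graphs for plain arcs and two more intricate rules for singly and doubly notched arcs \cite{MSW}. Wilson then replaced the three rules by a single one \cite{W}.

\medskip
\noindent\textbf{Main Theorem} (Theorem \ref{main}). \textit{Let $\mathcal A$ be the cluster algebra with principal coefficients at a tagged triangulation $T$ of a bordered surface. The cluster variable $x_\gamma\in\mathcal A$ of a tagged arc $\gamma$ satisfies
\[
x_\gamma=\frac{1}{\cross(\gamma,T)}\sum_P x(P)y(P),
\]
where $P$ runs over the good matchings of the loop graph $G_{\gamma,T}$.}
\medskip

Wilson's proof compares good matchings with the rules of \cite{MSW}. It therefore rests on the proofs given there, and inherits their exclusion of doubly notched arcs on twice-punctured closed surfaces. A way around this exclusion, based on \cite{GLW}, is outlined in [Remark 5.8, \cite{W}]. Versions of the formula for posets, walks and matrices appear in \cite{H,KY}, and an extension to orbifolds in \cite{BKKKY}. The simplest independent proof we know of is that of Pilaud, Reading and Schroll, who establish the poset version on all surfaces \cite{PRS}. They verify exchange relations for order ideals and for shear coordinates in a special case. They then reach the general case by induction, lifting hyperbolic structures and laminated lambda lengths from an opened surface to an auxiliary cover.

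The proof in this paper assumes no expansion formula, not even for plain arcs. It uses no hyperbolic geometry or laminations, and it never checks an exchange relation on matchings. Its inputs are the mutation rules and the correspondence between tagged arcs and cluster variables, without which the theorem cannot be stated. We work up to monomials in the coefficients, and there are three steps.
\begin{itemize}
\item Each marked point $p$ of the universal cover receives a vector $v_p$ in a plane. At a puncture the monodromy $N$ fixes $v_p$, so $(N-I)u=\det(v_p,u)\,v_p^\nt$ for some vector $v_p^\nt$. Then $x_\gamma$ is the determinant of the vectors at the ends of $\gamma$, with $v_p^\nt$ used at a notch.
\item The Pl\"ucker relation, applied once at each crossing, expands a determinant as a sum over all perfect matchings of a snake graph.
\item If the snake graph ends with a hook, its matchings compute a vector $Nv_z$, and those which are not good compute $v_z$. The good ones therefore compute $(N-I)v_z$.
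\end{itemize}

Several ingredients are borrowed. Configurations on the universal cover, their cross-ratios, and the passage to the second eigenline at a puncture come from Fock and Goncharov \cite{FG}; see also \cite{GS}. The cross-ratio computations of Section \ref{sec:det} are in substance those of Allegretti and Bridgeland [Section 9, \cite{AB}], and we repeat them for completeness. Musiker and Williams gave matrix formulae with coefficients for plain arcs \cite{MW}. Ignoring monomials until the end is an algebraic counterpart of the rescaling of lambda lengths in \cite{FT}. Our walks are Schiffler's complete $T$-paths \cite{S}, which were identified with matchings in \cite{MS} and extended to notched arcs in \cite{KY}. What we believe to be new is the third step, together with the use of $v_p^\nt$ to treat notches with principal coefficients.

Section 2 fixes notation, Section 3 describes snake and loop graphs in the universal cover, and Section 4 states the theorem. The proof occupies Section 5.

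\section{Preliminaries}

\subsection{Cluster algebras}

Let $\mathcal A$ be a skew-symmetric cluster algebra with principal coefficients. Let $\mathcal F$ be the field of rational functions over $\mathbb Q$ in the initial cluster variables and the initial coefficients $y_j$.

\begin{defn}
Let $\Pi$ be the group of Laurent monomials in the $y_j$ with coefficient $\pm1$. For $f,f'$ in $\mathcal F$ or in $\mathcal F^2$, we write $f\doteq f'$ if $f\in\Pi f'$. An element of $\mathcal F$ is \df{normalised} if it is a quotient of two polynomials with non-negative coefficients, neither of which is divisible by any $y_j$.
\end{defn}

If $f$ and $f'$ are normalised and $f\doteq f'$, then $f=f'$. Every cluster variable is normalised. This follows by induction, because the two coefficients in an exchange relation are coprime monomials (compare [Proposition 5.2, \cite{FZ}]).

In any seed, with cluster $(x_j)$ and matrix $(b_{jk})$, let $\hat y_k$ be the $k$th coefficient multiplied by $\prod_j x_j^{b_{jk}}$. Write $[b]_+=\max(b,0)$. By the exchange relation and [Proposition 3.9, \cite{FZ}], mutation at $k$ satisfies
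\begin{gather}
x_kx_k'\doteq(1+\hat y_k)\prod_j x_j^{[-b_{jk}]_+},\label{xmut}\\
\hat y_k'=\hat y_k^{-1},\qquad \hat y_j'=\hat y_j\,\hat y_k^{[b_{kj}]_+}(1+\hat y_k)^{-b_{kj}}\quad(j\ne k).\label{ymut}
\end{gather}

\subsection{Cluster algebras from surfaces}

We use the terminology of \cite{FST}. Thus $(S,M)$ is a connected oriented bordered surface. It is not a sphere with at most three punctures, a monogon with at most one puncture, or an unpunctured digon or triangle.

A \df{noose} is an arc $\ell$ which cuts out a monogon with one puncture $p$. Its \df{radius} $r$ is the arc inside this monogon. If $\ell$ belongs to an ideal triangulation $U$, then $\ell$ and $r$ form a self-folded triangle; we then call $r$ a radius of $U$, and say that $p$ is \df{enclosed}. Let $\iota(\ell)$ be $r$ notched at $p$, and let $\iota(e)=e$ for all other arcs $e$.

The matrix $B_U=(b_{ef})$ is a sum over the triangles of $U$ which are not self-folded. A triangle adds $1$ to $b_{ef}$ and $-1$ to $b_{fe}$ whenever its side $f$ follows its side $e$ clockwise. A radius is given the same row and column as its noose.

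For a set $\eps$ of punctures, let $e^\eps$ be $\iota(e)$ with its tags changed at the punctures in $\eps$. Every tagged triangulation has the form $U^\eps=\{e^\eps:e\in U\}$. We use two moves on pairs $(U,\eps)$.
\begin{itemize}
\item[(M1)] Flip an arc $e$ which is not a radius of $U$. This flips $U^\eps$ at $e^\eps$.
\item[(M2)] Add an enclosed puncture to $\eps$, or remove one. This preserves $U^\eps$, and interchanges the corresponding arcs $r^\eps$ and $\ell^\eps$.
\end{itemize}
Each flip of $U^\eps$ is a move (M1), preceded if necessary by a move (M2).

From now on $T$ is a fixed ideal triangulation, and $\mathcal A$ has initial matrix $B_T$ and principal coefficients $(y_\tau)_{\tau\in T}$. We consider only pairs $(U,\eps)$ reachable from $(T,\emptyset)$ by the two moves.

\begin{thm}[\cite{FST}; Theorem 6.1, \cite{FT}]
The cluster variables $x_\gamma$ of $\mathcal A$ are indexed by the tagged arcs $\gamma$ (by the plain ones, if $(S,M)$ is closed and once-punctured). The seeds are indexed by the tagged triangulations $U^\eps$, the initial one by $\iota(T)$. The seed of $U^\eps$ has cluster $(x_{e^\eps})_{e\in U}$ and matrix $B_U$, and flips correspond to mutations.
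\end{thm}

We also set $x_\ell:=x_rx_{\iota(\ell)}$ for a noose $\ell$ with radius $r$, and $x_e:=1$ for a boundary segment $e$.

Changing all tags at a puncture commutes with flips and preserves the matrices. Doing so to both the initial triangulation and $\gamma$ therefore does not affect the expansion of $x_\gamma$. So, as in \cite{W}, we lose nothing by taking the initial tagged triangulation to be $\iota(T)$ and assuming that
\[
\textit{$\gamma$ is not notched at any enclosed puncture of $T$.}
\]

\subsection{The universal cover}

Remove the punctures from $S$, pass to the universal cover, and adjoin a point for each lift of a puncture. The lifts of marked points are called \df{vertices}. An ideal triangulation $U$ lifts to a triangulation $\widetilde U$ whose dual graph is a tree and whose triangles have three distinct vertices. An edge $ab$ of $\widetilde U$ inherits all labels, such as $x_{ab}$, from the arc or boundary segment below it. The \df{quadrilateral} $abcd$ of an interior edge $ac$ is the union of its two triangles, with the vertices always listed anticlockwise.

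Let $p$ be a vertex over a puncture of degree $m$ in $U$. Its neighbours, in anticlockwise order, form a sequence $(z_i)_{i\in\mathbb Z}$. Its stabiliser in the deck group has a generator $g_p$, independent of $U$, with $g_pz_i=z_{i+m}$. The puncture is enclosed exactly when $m=1$.

\section{Snake and loop graphs from surfaces}

\subsection{Snake graphs and walks}

Let $a$ and $b$ be distinct vertices which are not adjacent in $\widetilde T$. The \df{strip} from $a$ to $b$ consists of the edges $\tau_1,\dots,\tau_n$ which separate them, in order, together with the triangles $\Delta_0,\dots,\Delta_n$ for which $\tau_i=\Delta_{i-1}\cap\Delta_i$. Travelling from $a$ to $b$, each $\tau_i$ has a left end and a right end.

\begin{defn}
The \df{tile} $G_i$ is a copy of the boundary of $\Delta_{i-1}\cup\Delta_i$. It is drawn as a square, with $\tau_i$ as its north-west to south-east \df{diagonal} and $\Delta_{i-1}$ as its lower half. Consecutive tiles are drawn with opposite orientations. The \df{snake graph} of the strip is obtained by gluing each $G_i$ to $G_{i+1}$ along the side of $\Delta_i$ other than $\tau_i$ and $\tau_{i+1}$.
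\end{defn}

For a lift of a plain arc this is the snake graph of \cite{MSW}. The special tiles used there for a radius are its quadrilaterals in $\widetilde T$.

\begin{defn}
A \df{walk} along $\tau_1,\dots,\tau_n$ is a choice of orientation $t_i\to h_i$ of each $\tau_i$ such that $h_i\ne t_{i+1}$ for $0<i<n$. Putting $h_0=a$ and $t_{n+1}=b$, we call the side $h_it_{i+1}$ of $\Delta_i$ its \df{$i$th step}. We call $\tau_i$ \df{positive} if it is oriented from left to right, and \df{negative} otherwise.
\end{defn}

\begin{lem}[Section 4, \cite{MS}]\label{walks}
Perfect matchings of the snake graph correspond bijectively to walks, the edges of a matching being the steps of its walk.
\end{lem}

\begin{proof}
Let $D_i$ consist of the two ends of the diagonal of $G_i$. Let $D_0$ consist of the south-west corner of $G_1$, and $D_{n+1}$ of the north-east corner of $G_n$. These sets partition the vertices of the graph, and every edge joins some $D_i$ to $D_{i+1}$. By construction, $u\in D_i$ is joined to $w\in D_{i+1}$ exactly when they are copies of different vertices of $\Delta_i$, and the edge is then a copy of the side $uw$. A perfect matching joins $D_0$ to an element $t_1$ of $D_1$, joins the other element $h_1$ to an element $t_2$ of $D_2$, and so on.
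\end{proof}

We write $(uw)_i$ for the edge between $D_i$ and $D_{i+1}$ which is a copy of $uw$. The orientations $t_i\to h_i$ are those which the matching induces on the diagonals in \cite{W}, and `positive' has the meaning given in [Definition 5.3, \cite{W}]. We shall often use the following consequence of the condition $h_i\neq t_{i+1}$.
\begin{equation}\label{fan}
\parbox{0.85\textwidth}{\textit{Among consecutive edges $\tau_i$ with a common vertex, those oriented away from that vertex precede those oriented towards it.}}
\end{equation}

\subsection{Loop graphs associated to tagged arcs}

\begin{defn}\label{hook}
Let $p$ lie over a puncture of degree $m\ge2$ in $T$, and number its neighbours $z_i$ consecutively in either direction. A strip \df{ends with a hook} at $p$ if, for $k=n-m$,
\[
\tau_k=z_0z_1,\qquad \tau_{k+i}=pz_i\quad(1\le i\le m),\qquad b=z_{m+1}.
\]
The \df{anchor} of the hook is $z_1$, so $b=g_p^{\pm1}z_1$. Its \df{loop} is the pair of edges $(pz_1)_k$ and $(pz_{m+1})_n$. A strip \df{begins with a hook} if its reverse ends with one.
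\end{defn}

\begin{defn}\label{loopgraph}
Let $\gamma\notin T$ be a tagged arc with underlying plain arc $\gamma^\circ$. We assign to it a strip and some pairs of edges, called \df{cuts}.
\begin{itemize}
\item[(A)] If $\gamma^\circ\notin T$, take the strip of a lift of $\gamma^\circ$ and prolong it by a hook at each notched end. The cuts are the loops of these hooks.
\item[(B)] If $\gamma^\circ\in T$ and $\gamma$ has one notch, lift $\gamma^\circ$ to an edge $ap$ with the notch at $p$. Take the strip from $a$ to $g_pa$, which is that of the noose around $\gamma$. There are no cuts.
\item[(C)] If $\gamma^\circ\in T$ and $\gamma$ has two notches, lift $\gamma^\circ$ to the side $qp$ of a triangle $qpz$. Let $k$ and $m$ be the degrees of the punctures below $q$ and $p$. Take the strip formed by $k$ consecutive edges at $q$ ending with $\tau_k=qz$, followed by $m$ consecutive edges at $p$ starting with $\tau_{k+1}=pz$. It begins and ends with hooks, both anchored at $z$, and $\tau_1$ and $\tau_n$ lie over $\gamma^\circ$. The cuts are the two loops and the \df{band} $\{(\tau_1)_1,(\tau_n)_{n-1}\}$.
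\end{itemize}
The two edges of a cut $\kappa$ have the same label $x_\kappa$. Gluing them, for every cut, turns the snake graph into the \df{loop graph} $G_{\gamma,T}$.

A walk \df{misses} a cut if it uses neither of its edges, and is \df{good} if it misses no cut. The \df{good matchings} of $G_{\gamma,T}$ correspond to the good walks: take the matching of Lemma \ref{walks}, and discard from it one edge of each cut.
\end{defn}

\begin{rmk}
This is [Definitions 3.10 and 4.7, \cite{W}], read in the cover. There the partner of the boundary edge $(pz_1)_k$ of $G_k$ is specified as the north or east edge of $G_n$ with the opposite sign, where two sides of a tile have equal signs when they contain the same end of its diagonal. In $G_{k+1},\dots,G_n$ all sides through $p$ have a common sign. One of them is $(pz_0)_k$, whose sign is opposite to that of $(pz_1)_k$. So the partner is indeed $(pz_{m+1})_n$.
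\end{rmk}

A walk avoids $(pz_{m+1})_n$ exactly when $\tau_n$ is oriented away from $p$. Hence, by (\ref{fan}), it misses the loop of Definition \ref{hook} if and only if $\tau_k,\dots,\tau_n$ are oriented as follows:
\begin{equation}\label{miss}
z_1\to z_0,\qquad p\to z_1,\quad p\to z_2,\quad\dots,\quad p\to z_m.
\end{equation}

\section{Expansion formulae for tagged arcs}

\begin{defn}
Put $\eta_r:=y_r/y_\ell$ if $r$ is a radius of $T$ with noose $\ell$, and $\eta_\tau:=y_\tau$ for every other $\tau\in T$. For a walk $W$ along a strip, let
\[
x(W):=\prod_{i=0}^n x_{h_it_{i+1}},\qquad y(W):=\prod_{\tau_i\text{ positive}}\eta_{\tau_i}.
\]
If $P$ is the good matching of a good walk $W$, its \df{weight monomial} is $x(P):=x(W)/\prod_\kappa x_\kappa$, the product being over all cuts. Its \df{coefficient monomial} is $y(P):=y(W)$. The \df{crossing monomial} $\cross(\gamma,T)$ is
\[
\prod_{i=1}^nx_{\tau_i}\ \text{ in case (A)},\qquad x_{\gamma^\circ}\prod_{i=1}^nx_{\tau_i}\ \text{ in case (B)},\qquad x_{\gamma^\circ}\prod_{i=2}^{n-1}x_{\tau_i}\ \text{ in case (C)}.
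\]
\end{defn}

The following is [Theorem 5.7, \cite{W}], without the restriction on twice-punctured closed surfaces.

\begin{thm}\label{main}
For every bordered surface $(S,M)$, every ideal triangulation $T$, and every cluster variable $x_\gamma$ of $\mathcal A$,
\begin{equation}\label{formula}
x_\gamma=\frac{1}{\cross(\gamma,T)}\sum_Px(P)y(P),
\end{equation}
where $P$ runs over the good matchings of $G_{\gamma,T}$.
\end{thm}

If $\gamma\in T$ then the graph is by convention a single edge labelled $\gamma$, the crossing monomial is $1$, and there is nothing to prove.

\section{Proof of Theorem \ref{main}}

Since $x_\gamma$ is normalised, our first lemma shows that it suffices to prove (\ref{formula}) with $\doteq$ in place of equality.

\begin{lem}\label{normal}
The right-hand side of (\ref{formula}) is normalised.
\end{lem}

\begin{proof}
It is enough to show that $y(W)=1$ for some good walk, and that no $y(W)$ has a negative exponent.

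Orienting every edge negatively gives a walk. It misses no loop, because one of $z_1\to z_0$ and $p\to z_1$ in (\ref{miss}) is positive. In case (C), $p$ and $q$ lie on the same side of the strip. So this walk orients all edges away from $\{p,q\}$ and uses $(\tau_1)_1$, or orients all edges towards $\{p,q\}$ and uses $(\tau_n)_{n-1}$. Hence it is good.

Next, if $\tau_i$ lies over a radius $r$, then $\tau_{i-1}$ and $\tau_{i+1}$ exist and lie over its noose $\ell$. This holds for the strip of an arc: inside $\ell$, a piece of an arc in minimal position either runs straight to the puncture, or separates the puncture from the base point of $\ell$. It holds in a hook because $p$ is not enclosed and $z_0z_1p$ does not lie over a self-folded triangle. Indeed, otherwise the last edge crossed by $\gamma^\circ$ would be a radius in case (A), and $\gamma^\circ$ would be a noose in case (C).

The edges $\tau_{i-1},\tau_i,\tau_{i+1}$ then have a common vertex. By (\ref{fan}), if $\tau_i$ is positive then so is one of $\tau_{i\pm1}$, whose factor $y_\ell$ cancels the denominator of $\eta_r$. No factor is used twice, since $\ell$ has a self-folded triangle on one side only.
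\end{proof}

\subsection{Vectors at the vertices}

For $u,w\in\mathcal F^2$ let $\br{u,w}:=\det(u,w)$. When a family of vectors $(v_a)$ indexed by the vertices is understood, we write $a$ for $v_a$ inside brackets. The Pl\"ucker relation reads
\begin{equation}\label{plucker}
\br{a,c}\br{b,d}=\br{a,b}\br{c,d}+\br{b,c}\br{a,d}.
\end{equation}
The \df{cross-ratio} of an edge $ac$ with quadrilateral $abcd$ is
\[
\chi_{ac}:=\frac{\br{a,b}\br{c,d}}{\br{b,c}\br{a,d}}.
\]
It is unchanged by rescaling the vectors, and by listing the quadrilateral as $cdab$.

\begin{defn}
Fix a pair $(U,\eps)$, and write $\hat y_e$ for the $\hat y$-variable of $e^\eps$ in the seed of $U^\eps$. For each self-folded triangle, with noose $\ell$ and radius $r$, put
\[
\lambda_\ell:=x_{r^\eps}x_{\ell^\eps},\qquad X_r:=\hat y_r/\hat y_\ell.
\]
In all other cases put $\lambda_e:=x_{e^\eps}$ and $X_e:=\hat y_e$, with $\lambda_e:=1$ on the boundary. A family of vectors \df{realises} $(U,\eps)$ if $\br{a,b}\doteq\lambda_{ab}$ for every edge of $\widetilde U$, and $\chi_{ac}=X_{ac}$ for every interior edge.
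\end{defn}

For the pair $(T,\emptyset)$ we have $\lambda_e=x_e$, and the definition of $B_T$ gives
\begin{equation}\label{initial}
X_{ac}=\eta_{ac}\,\frac{x_{ab}\,x_{cd}}{x_{bc}\,x_{ad}}.
\end{equation}
(Over a noose, the two sides over its radius cancel. Over a radius, the fraction equals $1$.)

\begin{lem}\label{exist}
Some family $v$ realises $(T,\emptyset)$. For each deck transformation $g$ there is a matrix $\rho$ such that $\det\rho\in\Pi$ and $\rho v_a\doteq v_{ga}$ for all vertices $a$.
\end{lem}

\begin{proof}
Choose vectors with the required determinants on one triangle, and attach the other triangles one at a time. Each brings one new vertex $d$, across a side $ac$ of an earlier triangle $abc$. As $v_a,v_c$ is a basis, choosing $v_d$ amounts to choosing $\br{c,d}$ and $\br{a,d}$. The condition $\chi_{ac}=X_{ac}$ prescribes their quotient, and by (\ref{initial}) the prescribed value is $\doteq x_{cd}/x_{ad}$. So a suitable $v_d$ exists, and it is unique up to $\Pi$.

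The family $v'_a:=v_{ga}$ also realises $(T,\emptyset)$. On the first triangle $abc$, define $\pi_a\in\Pi$ by $\br{v'_b,v'_c}=\pi_a\br{v_b,v_c}$, and define $\pi_b,\pi_c$ cyclically. Compare the identity
\[
\br{v_b,v_c}v_a+\br{v_c,v_a}v_b+\br{v_a,v_b}v_c=0
\]
with the same identity for $v'$. We find that some matrix $\rho$ sends $v_a,v_b,v_c$ to $\pi_av'_a,\pi_bv'_b,\pi_cv'_c$, and $\det\rho=\pi_a\pi_b\pi_c$. The realisations $\rho v$ and $v'$ agree up to $\Pi$ on one triangle, hence everywhere.
\end{proof}

Fix such a family $v$. We say that $\rho$ \df{represents} $g$. It is unique up to a scalar, because its action on three distinct lines is prescribed.

\begin{defn}
For a vertex $p$ over a puncture, let $N_p$ be the matrix which represents $g_p$ and fixes $v_p$. Since $N_p-I$ kills $v_p$, there is a unique \df{notched vector} $v_p^\nt$ such that
\[
N_pu-u=\br{v_p,u}\,v_p^\nt\qquad\text{for all }u\in\mathcal F^2.
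\]
Let $v^\eps$ be the family obtained from $v$ by using $v_p^\nt$ in place of $v_p$ for all $p$ over $\eps$.
\end{defn}

The definition gives $\det N_p=1+\br{v_p,v_p^\nt}$, and so $N_pv_p^\nt=(\det N_p)\,v_p^\nt$. Applying $N_p^{-1}$ to the defining equation, we see that both $N=N_p$ and $N=N_p^{-1}$ satisfy
\begin{equation}\label{notch}
Nu-u\doteq\br{u,v_p}\,v_p^\nt,\qquad\text{and hence}\qquad\br{u,Nu}\doteq\br{u,v_p}\br{u,v_p^\nt}.
\end{equation}
If $\rho$ represents $g$, then $\rho N_p\rho^{-1}=N_{gp}$ by uniqueness, whence $\rho v_p^\nt\doteq v_{gp}^\nt$. Thus
\begin{equation}\label{equiv}
\rho v_a^\eps\doteq v_{ga}^\eps\qquad\text{for all $a$ and $\eps$.}
\end{equation}

\subsection{Cluster variables as determinants}\label{sec:det}

\begin{lem}\label{flip}
If $U'$ is obtained from $U$ by a move (M1), then any family which realises $(U,\eps)$ also realises $(U',\eps)$.
\end{lem}

\begin{proof}
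Let $e$ be flipped to $e'$, and let $abcd$ be the quadrilateral of a lift $ac$ of $e$. Call the flip \textit{exceptional} if two adjacent sides of $abcd$ lie over the same arc $r$. This happens exactly when one of $e,e'$ is a noose with radius $r$, and then $b_{re}=0$. There is at most one such $r$, since $(S,M)$ is not a thrice-punctured sphere.

\textit{Determinants.} If the flip is not exceptional, then (\ref{xmut}) reads
\[
\lambda_e\lambda_{e'}\doteq(1+X_e)\lambda_{bc}\lambda_{ad}.
\]
If it is exceptional, then (\ref{xmut}) is this relation divided by $\lambda_r$. By (\ref{plucker}) we also have $\br{a,c}\br{b,d}=(1+X_e)\br{b,c}\br{a,d}$. Hence $\br{b,d}\doteq\lambda_{e'}$.

\textit{Cross-ratios.} Primes will refer to $U'$. We have $\chi'_{bd}=\chi_{ac}^{-1}=X'_{e'}$ by (\ref{ymut}). Now let $abcd$ be instead the quadrilateral of a lift $ac$ of an arc $f\ne e$. At most one of $ab$ and $bc$ lies over $e$. If one does, the flip replaces $b$ by the vertex $w$ beyond that side. By (\ref{plucker}), this multiplies $\chi_{ac}$ by
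\[
\frac{\br{a,w}\br{b,c}}{\br{a,b}\br{w,c}}=
\begin{cases}
X_e/(1+X_e)&\text{if $ab$ lies over $e$,}\\
1+X_e&\text{if $bc$ lies over $e$.}
\end{cases}
\]
The same applies to $cd$ and $ad$. So if $s$ of the sides $ab,cd$ and $t$ of the sides $bc,ad$ lie over $e$, then
\[
\chi'_{ac}=X_f\,\hat y_e^{\,s}(1+\hat y_e)^{t-s}.
\]
It remains to see that this equals $X'_f$.
\begin{itemize}
\item Suppose the flip is exceptional and $f=r$. Then $s=t=1$ and $\hat y'_r=\hat y_r$. If $e$ is the noose, then $X_r\hat y_e=\hat y_r=X'_r$. If $e'$ is the noose, then $X_r\hat y_e=\hat y'_r/\hat y'_{e'}=X'_r$.
\item Suppose $f$ is a radius of both $U$ and $U'$. Then $s=t=0$. Also $X'_f=X_f$, because (\ref{ymut}) multiplies the $\hat y$-variables of $f$ and of its noose by the same factor.
\item Otherwise $f$ is a radius of neither, $st=0$ and $b_{ef}=s-t$. The claim is then (\ref{ymut}).\qedhere
\end{itemize}
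\end{proof}

\begin{lem}\label{swap}
If $(U,\eps')$ is obtained from $(U,\eps)$ by a move (M2), and $v^\eps$ realises $(U,\eps)$, then $v^{\eps'}$ realises $(U,\eps')$.
\end{lem}

\begin{proof}
Let $r$ and $\ell$ be the radius and noose concerned. The move replaces
\[
(\lambda_r,\ X_r,\ X_\ell)\qquad\text{by}\qquad(\lambda_\ell/\lambda_r,\ X_r^{-1},\ X_rX_\ell),
\]
and the conditions attached to these three quantities are the only ones affected.

Let $p$ lie over the puncture, with neighbours $z_i$ in anticlockwise order, and let $z_0wz_1p$ be the quadrilateral of $z_0z_1$. The vectors $u=v_p^\eps$ and $u'=v_p^{\eps'}$ are $v_p$ and $v_p^\nt$ in some order. So $N_pu=\mu u$ and $N_pu'=\mu'u'$, where $\mu\mu'=\det N_p$. By (\ref{equiv}), after rescaling by elements of $\Pi$, we may assume that $N_p$ sends the vector at $z_i$ to the vector at $z_{i+1}$.

Now (\ref{notch}) gives $\br{z_0,u'}\doteq\br{z_0,z_1}/\br{z_0,u}\doteq\lambda_\ell/\lambda_r$. Moreover $\br{u,z_{i+1}}=\mu'\br{u,z_i}$, so
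\[
X_r=\frac{\br{u,z_0}\br{z_1,z_2}}{\br{z_0,z_1}\br{u,z_2}}=\frac{\mu}{\mu'},\qquad
X_\ell=\frac{\br{z_0,w}\br{z_1,u}}{\br{w,z_1}\br{z_0,u}}=\mu'\,\frac{\br{z_0,w}}{\br{w,z_1}}.
\]
Replacing $u$ by $u'$ interchanges $\mu$ and $\mu'$. It therefore turns these cross-ratios into $X_r^{-1}$ and $X_rX_\ell$.
\end{proof}

\begin{prop}\label{det}
Let a lift of $\gamma^\circ$ join $q$ to $p$. Put $v_p^\gamma:=v_p^\nt$ if $\gamma$ is notched at that end and $v_p^\gamma:=v_p$ if not, and define $v_q^\gamma$ likewise. Then
\[
x_\gamma\doteq\br{v_q^\gamma,v_p^\gamma}.
\]
\end{prop}

\begin{proof}
By Lemmas \ref{flip} and \ref{swap}, each pair $(U,\eps)$ is realised by $v^\eps$. Choose a pair such that $\gamma=e^\eps$ with $e\in U$. After a move (M2) we may assume that $e$ is not a noose. Then $e=\gamma^\circ$, $\lambda_e=x_\gamma$, and $\gamma$ is notched exactly at its ends in $\eps$.
\end{proof}

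\subsection{Expanding a determinant along a strip}

From here on, vertices inside brackets refer to the family $v$. For any $\alpha,\beta\in\mathcal F^2$, and any walk $W$ along consecutive edges $\tau_1,\dots,\tau_n$ of a strip, put
\[
\omega_{\alpha,\beta}(W):=\frac{\br{\alpha,t_1}\br{h_1,t_2}\cdots\br{h_{n-1},t_n}\br{h_n,\beta}}{\br{h_1,t_1}\br{h_2,t_2}\cdots\br{h_n,t_n}}.
\]

\begin{lem}\label{expand}
We have $\br{\alpha,\beta}=\sum_W\omega_{\alpha,\beta}(W)$. If $\tau_1,\dots,\tau_n$ is the whole strip from $a$ to $b$, with $\alpha\doteq v_a$ and $\beta\doteq v_b$, then there is a single $\pi\in\Pi$ such that
\begin{equation}\label{term}
\omega_{\alpha,\beta}(W)=\pi\,\frac{x(W)y(W)}{x_{\tau_1}\cdots x_{\tau_n}}\qquad\text{for all walks }W.
\end{equation}
\end{lem}

\begin{proof}
For an edge with ends $L$ and $R$, relation (\ref{plucker}) can be written as
\[
\br{\alpha,\beta}=\frac{\br{\alpha,L}\br{R,\beta}}{\br{R,L}}+\frac{\br{\alpha,R}\br{L,\beta}}{\br{L,R}}.
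\]
Apply this for $\tau_1,\dots,\tau_n$ in turn, each time to the bracket containing $\beta$. The result is a sum over all orientations, in which the terms with some $h_i=t_{i+1}$ vanish. This proves the first claim.

Since $v$ realises $(T,\emptyset)$, equation (\ref{term}) holds for each $W$ with some $\pi=\pi(W)$. Suppose that two walks differ only at $\tau_i$, whose left and right ends are $L$ and $R$. Then $h_{i-1}$ and $t_{i+1}$ are not ends of $\tau_i$, so its quadrilateral is $L\,h_{i-1}R\,t_{i+1}$. Changing $\tau_i$ from negative to positive multiplies $\omega_{\alpha,\beta}$ by $\chi_{\tau_i}$. By (\ref{initial}), it multiplies $x(W)y(W)$ by $X_{\tau_i}=\chi_{\tau_i}$. So the two walks have the same $\pi$.

Finally, each condition $h_i\ne t_{i+1}$ says that positivity of a certain one of $\tau_i,\tau_{i+1}$ forces positivity of the other. These implications form no cycle. So if a walk has positive edges, one of them is forced by no other and can be reversed. Hence single reversals connect every walk to the all-negative one, and $\pi$ is constant.
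\end{proof}

The next lemma explains why good matchings appear.

\begin{lem}\label{key}
Suppose that $\tau_1,\dots,\tau_n$ ends with a hook at $p$, in the notation of Definition \ref{hook}. Put $\beta':=v_{z_1}$ and $\beta:=N\beta'$, where $N=N_p^{\pm1}$ is chosen so that $\beta\doteq v_{z_{m+1}}$. For any $\alpha$, and any walk $W_0$ along $\tau_1,\dots,\tau_k$,
\[
\sum_W\omega_{\alpha,\beta}(W)=\omega_{\alpha,\beta'}(W_0),
\]
where $W$ runs over the walks which extend $W_0$ and miss the loop. In particular, the walks which miss the loop contribute exactly $\br{\alpha,\beta'}$ to $\br{\alpha,\beta}$.
\end{lem}

\begin{proof}
If $h_k=z_1$, then the sum is empty by (\ref{miss}), and the right-hand side has the factor $\br{z_1,z_1}=0$. If $h_k=z_0$, then (\ref{miss}) gives exactly one $W$. Its term is obtained from $\omega_{\alpha,\beta'}(W_0)$ by replacing the last factor $\br{z_0,\beta'}$ of the numerator with
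\[
\br{z_0,p}\,\frac{\br{z_1,p}}{\br{z_1,p}}\cdots\frac{\br{z_{m-1},p}}{\br{z_{m-1},p}}\,\frac{\br{z_m,\beta}}{\br{z_m,p}}
=\br{z_0,p}\,\frac{\br{Nv_{z_0},N\beta'}}{\br{Nv_{z_0},Nv_p}}=\br{z_0,\beta'}.
\]
Here we used $v_{z_m}\doteq Nv_{z_0}$ and $Nv_p=v_p$. The last claim follows by summing over $W_0$ with Lemma \ref{expand}.
\end{proof}

Reading a walk backwards and interchanging $\alpha$ and $\beta$ only changes the sign of $\omega$. So the mirror image of Lemma \ref{key} holds for a hook at the beginning.

In cases (A) and (C) we now fix $\beta$ and $\beta'$ as in Lemma \ref{key} if the final end $p$ of $\gamma$ is notched. If it is plain, we put $\beta:=v_p$ and $\beta':=0$. We define $\alpha$ and $\alpha'$ in the same way at the initial end $q$. At a notched end with loop $\kappa$, equation (\ref{notch}) gives $\beta-\beta'\doteq\br{z_1,p}\,v_p^\nt\doteq x_\kappa v_p^\nt$. So, by Proposition \ref{det},
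\[
\br{\alpha-\alpha',\beta-\beta'}\doteq x_\gamma\prod_{\text{loops }\kappa}x_\kappa.
\]
On the other hand, (\ref{term}) gives
\[
\sum_{W\text{ good}}\omega_{\alpha,\beta}(W)\doteq\frac{\sum_Px(P)y(P)}{\cross(\gamma,T)}\prod_{\text{loops }\kappa}x_\kappa.
\]
(In case (C), the label $x_{\gamma^\circ}$ of the band has been removed both from $x(P)$ and from the crossing monomial.) In these two cases it therefore remains to prove that
\begin{equation}\label{goal}
\sum_{W\text{ good}}\omega_{\alpha,\beta}(W)=\br{\alpha,\beta}-\br{\alpha,\beta'}-\br{\alpha',\beta}+\br{\alpha',\beta'}.
\end{equation}

\subsection{Proof of Theorem \ref{main} when $\gamma^\circ\notin T$}

By Lemmas \ref{expand} and \ref{key}, the sum over all walks is $\br{\alpha,\beta}$. The walks missing a final loop contribute $\br{\alpha,\beta'}$, and those missing an initial loop contribute $\br{\alpha',\beta}$. At a plain end there are no such walks, and the corresponding determinant is zero.

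Suppose both loops are present. At least one edge, crossed by $\gamma^\circ$, lies between the two hooks. So whether a walk misses the initial loop depends only on the part $W_0$ in Lemma \ref{key}. We may thus apply that lemma at the final hook, and then its mirror image to the shortened sequence. It follows that the walks missing both loops contribute $\br{\alpha',\beta'}$. Inclusion--exclusion gives (\ref{goal}).\qed

\subsection{Proof of Theorem \ref{main} when $\gamma^\circ\in T$}

In case (B), Lemma \ref{expand}, equation (\ref{notch}) and Proposition \ref{det} give
\[
\frac{\sum_Px(P)y(P)}{x_{\tau_1}\cdots x_{\tau_n}}\doteq\br{v_a,N_pv_a}\doteq\br{v_a,v_p}\br{v_a,v_p^\nt}\doteq x_{\gamma^\circ}x_\gamma,
\]
as required.

In case (C) the two hooks have the same anchor, so $\br{\alpha',\beta'}=0$. By Lemma \ref{key}, the right-hand side of (\ref{goal}) is the sum over all walks, minus the sum over those missing the loop at $p$, minus the sum over those missing the loop at $q$. This subtracts twice the walks which miss both loops, and fails to subtract the walks which miss only the band. We show that these two errors cancel.

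By (\ref{fan}), a walk is determined by the pair $(i,j)$, where $i$ of the edges $\tau_1,\dots,\tau_k$ point away from $q$, and $j$ of the edges $\tau_{k+1},\dots,\tau_{k+m}$ point away from $p$. All pairs with $0\le i\le k$ and $0\le j\le m$ occur except $(k,0)$. The walk uses $(\tau_1)_1$ exactly when $i\ge2$, and uses $(\tau_n)_{n-1}$ exactly when $j\le m-2$. Together with (\ref{miss}), this shows that it misses
\begin{itemize}
\item the loop at $p$ if and only if $j=m$ and $i<k$;
\item the loop at $q$ if and only if $i=0$ and $j>0$;
\item the band if and only if $i\le1$ and $j\ge m-1$.
\end{itemize}
Since $k,m\ge2$, the only walk missing both loops is $(0,m)$, and the only walk missing the band alone is $(1,m-1)$. To pass from the first to the second, we turn $\tau_1$ away from $q$ and then turn $\tau_n$ towards $p$. As $p$ and $q$ lie on the same side of the strip, one of these edges becomes positive and the other negative. Both lie over $\gamma^\circ$. So, as in the proof of Lemma \ref{expand}, $\omega_{\alpha,\beta}$ is multiplied by $X_{\gamma^\circ}X_{\gamma^\circ}^{-1}=1$. This proves (\ref{goal}), and with it Theorem \ref{main}.\qed

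\begin{exmp}
Take case (C) with $k=3$ and $m=4$. There are $4\cdot5-1=19$ walks. Three of them miss the loop at $p$ and four miss the loop at $q$, so the argument above leaves $19-3-4=12$ good walks. This agrees with the twelve terms found in [Example 5.11, \cite{W}].
\end{exmp}

\begin{thebibliography}{99}

\bibitem{AB} D.~G.~L. Allegretti and T.~Bridgeland. The monodromy of meromorphic projective structures. \textit{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem{BKKKY} E.~Banaian, W.~Kang, E.~Kelley, E.~Kantarc{\i} O\u{g}uz and E.~Y{\i}ld{\i}r{\i}m. Cluster expansions from punctured orbifolds. arXiv:2605.04982.

\bibitem{FG} V.~Fock and A.~Goncharov. Moduli spaces of local systems and higher Teichm\"uller theory. \textit{Publ. Math. IH\'ES} 103 (2006).

\bibitem{FST} S.~Fomin, M.~Shapiro and D.~Thurston. Cluster algebras and triangulated surfaces. Part I: Cluster complexes. \textit{Acta Math.} 201 (2008).

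\bibitem{FT} S.~Fomin and D.~Thurston. Cluster algebras and triangulated surfaces. Part II: Lambda lengths. \textit{Mem. Amer. Math. Soc.} 255 (2018).

\bibitem{FZ} S.~Fomin and A.~Zelevinsky. Cluster algebras IV: Coefficients. \textit{Compos. Math.} 143 (2007).

\bibitem{GLW} C.~Geiss, D.~Labardini-Fragoso and J.~Wilson. Bangle functions are the generic basis for cluster algebras from punctured surfaces with boundary. arXiv:2310.03306.

\bibitem{GS} A.~Goncharov and L.~Shen. Donaldson--Thomas transformations of moduli spaces of $G$-local systems. \textit{Adv. Math.} 327 (2018).

\bibitem{H} M.~Huang. New expansion formulas for cluster algebras from surfaces. \textit{J. Algebra} 588 (2021).

\bibitem{KY} E.~Kantarc{\i} O\u{g}uz and E.~Y{\i}ld{\i}r{\i}m. Cluster expansions: $T$-walks, labeled posets and matrix calculations. arXiv:2211.08011.

\bibitem{MS} G.~Musiker and R.~Schiffler. Cluster expansion formulas and perfect matchings. \textit{J. Algebraic Combin.} 32 (2010).

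\bibitem{MSW} G.~Musiker, R.~Schiffler and L.~Williams. Positivity for cluster algebras from surfaces. \textit{Adv. Math.} 227 (2011).

\bibitem{MW} G.~Musiker and L.~Williams. Matrix formulae and skein relations for cluster algebras from surfaces. \textit{Int. Math. Res. Not.} (2013).

\bibitem{PRS} V.~Pilaud, N.~Reading and S.~Schroll. Posets for $F$-polynomials in cluster algebras from surfaces. arXiv:2311.06033.

\bibitem{S} R.~Schiffler. On cluster algebras arising from unpunctured surfaces II. \textit{Adv. Math.} 223 (2010).

\bibitem{W} J.~Wilson. Surface cluster algebra expansion formulae via loop graphs. arXiv:2006.13218, revised version.

\end{thebibliography}

\end{document}
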